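\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\nd}{\mathrm{nd}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\wnod}{W^{\mathrm{nod}}_Y}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Ulrich bundles on nodal Enriques surfaces]{Ulrich bundles on nodal Enriques surfaces and the converse to the Borisov--Nuer conjecture}
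\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yi recently proved the Borisov--Nuer conjecture, which implies that a complex Enriques surface without smooth rational curves has an Ulrich line bundle in every projective embedding. We show that no other Enriques surface has this property. More precisely, if $Y$ contains a smooth rational curve and $r\geq3$ is odd, then $Y$ has an embedding in which the ranks of the Ulrich bundles form the semigroup generated by $2$ and $r$. Our second main result is that every smooth Fano model has an Ulrich line bundle, regardless of its rational curves. Hence every semigroup generated by $2$ and an odd number occurs on each nodal Enriques surface with non-degeneracy invariant $10$. Finally, we prove that on a general nodal Enriques surface every ample class has a multiple with an Ulrich line bundle, and that this fails on surfaces with an ADE configuration of rank $9$.
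\end{abstract}

\maketitle

\section{Introduction}

All complex Enriques surfaces have the same intersection lattice, and their projective models differ according to their smooth rational curves. A surface $Y$ with such a curve is called \emph{nodal}. One measure of the effect of these curves is the non-degeneracy invariant $\nd(Y)$ of Cossec and Dolgachev \cite{CD89}, which equals $10$ exactly when $Y$ has a smooth Fano model, of degree $10$ in $\bP^5$. Moschetti, Rota, and Schaffler \cite{MRS25} showed that $\nd$ cannot increase under specialization, and completed its computation for the $155$ families of Brandhorst and Shimada \cite{BS22}. Their work addresses which models a nodal surface has. Here we ask how the rational curves affect the algebra of a given model, as recorded by its Ulrich bundles.

Let $H$ be a very ample divisor on $Y$. A vector bundle $E$ is \emph{Ulrich} for $H$ if $E(-H)$ and $E(-2H)$ have no cohomology. Such a bundle of rank $r$ gives a determinantal expression for the $r$-th power of the Chow form of $Y$ \cite{ESW03}, so one wants to know which ranks occur. Rank $2$ always does, by work of Beauville and Casnati \cite{Bea18,Cas17}. Since direct sums of Ulrich bundles are Ulrich, the set of ranks is determined by
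\[
\odd(Y,H)\coloneqq\inf\{r\text{ odd}\mid \text{there is an Ulrich bundle of rank $r$ for $H$}\}.
\]
Borisov and Nuer \cite{BN18} conjectured that every vector of the Enriques lattice is a difference of two $(-2)$-vectors, and observed that this gives $\odd(Y,H)=1$ for all $H$ if $Y$ is unnodal. They settled the multiples of a Fano polarization, and Aprodu and Kim \cite{AK17,AK20} obtained further cases using quotients of Jacobian Kummer surfaces. A proof of the conjecture is given by Wang and Yi \cite{WY26}. On a nodal surface a $(-2)$-vector may be effective, so their theorem does not produce Ulrich bundles there.

\subsection{Main results}
Our first theorem shows that a single smooth rational curve is enough for the least odd rank to take arbitrary values.

\begin{theorem}[Theorem~\ref{thm:ranks}]\label{thm:A}
Let $Y$ be a nodal Enriques surface and let $r\geq3$ be odd. Then there is a very ample divisor $H$ on $Y$ with $\odd(Y,H)=r$. In other words, the ranks of the Ulrich bundles for $H$ form the semigroup generated by $2$ and $r$.
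\end{theorem}

Together with \cite{BN18,WY26}, which give the implication (i)$\Rightarrow$(ii) below, this characterizes the unnodal surfaces.

\begin{corollary}\label{cor:converse}
For an Enriques surface $Y$, the following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ is unnodal;
\item $Y$ has an Ulrich line bundle for every very ample divisor;
\item $\odd(Y,H)$ is bounded independently of $H$.
\end{enumerate}
\end{corollary}

Our second main result is that Fano models are never affected. For unnodal surfaces the existence statement is contained in \cite[Theorem~2.4]{BN18}.

\begin{theorem}[Theorem~\ref{thm:fano}]\label{thm:B}
Let $H$ be an ample Fano polarization on any Enriques surface. Then there are at least $660$ Ulrich line bundles for $H$.
\end{theorem}

Thus, if $Y$ is nodal and $\nd(Y)=10$, then $\odd(Y,H)$ takes every positive odd value as $H$ varies. By \cite[Theorem~1.4]{MRS25}, this applies to $141$ of the $155$ families of $(\tau,\overline\tau)$-generic Enriques surfaces.

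It is then natural to ask if an Ulrich line bundle can be recovered by passing to a multiple of $H$. The answer depends on the surface. Recall that a nodal Enriques surface is \emph{general nodal} if its smooth rational curves are all congruent modulo $2\Num(Y)$ \cite{Dol16}.

\begin{theorem}[Theorem~\ref{thm:multiples} and Proposition~\ref{prop:nine}]\label{thm:C}
Let $Y$ be an Enriques surface.
\begin{enumerate}[(i)]
\item If $Y$ is general nodal and $H$ is ample, then there is an Ulrich line bundle for $kH$ whenever $k$ is sufficiently large and divisible.
\item If $Y$ contains an ADE configuration of nine smooth rational curves, then there is a non-empty open subcone of the ample cone in which no very ample divisor has an Ulrich line bundle.
\end{enumerate}
\end{theorem}

We do not obtain a formula for $\odd(Y,H)$ valid for every pair $(Y,H)$, and we do not prove that it is always finite. See Section~\ref{sec:questions}.

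\subsection{Lines and odd ranks}
The lower bound in Theorem~\ref{thm:A} comes from a divisibility property of $H$ along a line of $Y$ (Proposition~\ref{prop:obstruction}). To attain it, we prove a criterion which turns a suitable sum of line bundles into an Ulrich bundle of the same rank (Proposition~\ref{prop:existence}). The construction modifies the sum at general points and then deforms it. The idea of using such modifications to produce Ulrich bundles appears in work of Faenzi \cite{Fae19} and of Coskun and Huizenga \cite{CH20}. The existence theorem of \cite{CH20} concerns large multiples of a polarization. Our embeddings contain a line, so we need a statement which is not asymptotic, and we obtain it from a first-order computation.

\subsection{Non-effective roots}
An Ulrich line bundle amounts to a decomposition of $H$ into two non-effective $(-2)$-vectors. For a Fano polarization the numerical candidates were listed in \cite[Remark~2.5]{BN18}. We show that the non-degeneracy of the associated isotropic sequence forces the roots which could make them effective to be sparse, and we conclude by counting. On a general nodal surface we instead look for the two vectors on two hyperplanes whose positive classes are all nef. This reduces the problem to the representation of integers by a definite quadratic form in at least seven variables.

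\section{Enriques surfaces, roots, and Ulrich bundles}

\subsection{Enriques surfaces and lattices}
We work over $\bC$. For an Enriques surface $Y$ with canonical divisor $K$, we write $S_Y\coloneqq\Num(Y)$. This is an even unimodular lattice of signature $(1,9)$. We use the same letter for a divisor and its class, and we call a class \emph{effective} if it is represented by an effective divisor. The \emph{positive cone} is the component of $\{x\in S_Y\otimes\bR\mid x^2>0\}$ containing the ample classes. Since $K$ is numerically trivial, ample line bundles have no higher cohomology.

For $H$ ample, let $\Phi(H)$ be the minimum of $|H\cdot f|$ over the non-zero isotropic vectors $f\in S_Y$. By Reider's theorem \cite{Rei88}, if $H^2\geq10$ and $\Phi(H)\geq3$, then $H$ is very ample. An \emph{ample Fano polarization} is an ample divisor with $H^2=10$ and $\Phi(H)=3$. Its class satisfies
\begin{equation}\label{eq:fano}
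3H=f_1+\ldots+f_{10},\qquad f_i\cdot f_j=1-\delta_{ij},
\end{equation}
for some $f_1,\ldots,f_{10}\in S_Y$, which form a basis of $S_Y\otimes\bQ$ (see \cite[Section~2.3]{MRS25}).

\subsection{Effective roots}
A \emph{root} is a vector $\delta\in S_Y$ with $\delta^2=-2$, and $s_\delta(x)=x+(x\cdot\delta)\delta$ is its reflection. Let $\wnod$ be the group generated by the reflections in the smooth rational curves of $Y$. A root is \emph{splitting} if it lies in the $\wnod$-orbit of such a curve. The splitting roots form a root system whose simple roots are the smooth rational curves. So they are permuted by their own reflections, and each of them is effective up to sign. Moreover, for a smooth rational curve $R$, the reflection $s_R$ permutes the effective splitting roots other than $R$.

\begin{lemma}\label{lem:effective}
Let $v$ be an effective root which is not splitting. Then there is an effective splitting root $\delta$ such that $v\cdot\delta\leq-2$ and $v-\delta$ is a non-zero vector in the closure of the positive cone.
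\end{lemma}

\begin{proof}
We use induction on the degree of $v$ with respect to an ample class. Since $v^2<0$, an effective divisor of class $v$ has a component $R$ with $v\cdot R<0$, and $R$ is a smooth rational curve. The class $v-R$ is effective and non-zero. If $v\cdot R\leq-2$, then $(v-R)^2\geq0$ and we take $\delta=R$.

If $v\cdot R=-1$, then $v'=v-R=s_R(v)$ is an effective non-splitting root of smaller degree. Let $\delta'$ be the root given by induction for $v'$. We have $\delta'\neq R$ because $v'\cdot R=1$. Hence $\delta=s_R(\delta')$ is effective, and it has the other properties because $s_R$ preserves the positive cone.
\end{proof}

\subsection{Ulrich bundles}
We use the following facts from \cite{ESW03,Bea18}. Ulrich bundles are globally generated. If a coherent sheaf $E$ on $Y$ is such that $E(-H)$ and $E(-2H)$ have no cohomology, then its direct image under a finite linear projection $Y\to\bP^2$ is trivial. Hence $E$ is Cohen--Macaulay, and so locally free.

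\begin{lemma}\label{lem:numerics}
Let $E$ be an Ulrich bundle of rank $s$ for $H$, and let $x=2c_1(E)-3sH\in S_Y$. Then $x\cdot H=0$, and $|x\cdot C|\leq3s\,H\cdot C$ for every curve $C$. If $s=1$, then also $x^2=-H^2-8$.
\end{lemma}

\begin{proof}
The two equalities follow from $\chi(E(-H))=\chi(E(-2H))=0$ and Riemann--Roch. By Serre duality, $E^\vee(3H+K)$ is also Ulrich. Both bundles are globally generated, so $0\leq c_1(E)\cdot C\leq3s\,H\cdot C$.
\end{proof}

\begin{lemma}\label{lem:linebundles}
Suppose that $H=v+w$ in $S_Y$, where $v$ and $w$ are non-effective roots. Then both line bundles of class $H+v$ are Ulrich for $H$.
\end{lemma}

\begin{proof}
We have $v\cdot H=w\cdot H=H^2/2>0$, so none of $\pm v,\pm w$ is effective. A line bundle of class $v$ or $-w$ then has $h^0=h^2=0$, and it has $\chi=0$ by Riemann--Roch.
\end{proof}

\section{An obstruction and an existence criterion}

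\begin{proposition}\label{prop:obstruction}
Let $H$ be very ample and let $R$ be a smooth rational curve with $H\cdot R=1$. If $2H+R$ is divisible in $S_Y$ by the positive integer $m$, then $\odd(Y,H)\geq m/3$.
\end{proposition}

\begin{proof}
Let $E$ be Ulrich of odd rank $s$, and let $x$ be as in Lemma~\ref{lem:numerics}. The integer $x\cdot R=2c_1(E)\cdot R-3s$ is odd, hence non-zero. It equals $x\cdot(2H+R)$, so it is divisible by $m$. Therefore $m\leq|x\cdot R|\leq3s$.
\end{proof}

\begin{proposition}\label{prop:existence}
Let $H$ be very ample and let $G$ be a vector bundle of rank $r\geq2$ on $Y$. Assume that:
\begin{enumerate}[(a)]
\item $H^i(G)=H^i(G^\vee(H+K))=0$ for $i>0$;
\item $2c_1(G)\cdot H=rH^2$;
\item $\Hom(G,G(K))=0$.
\end{enumerate}
Then there is an Ulrich bundle of rank $r$ for $H$.
\end{proposition}

\begin{proof}
By (b) we have $\chi(G)=\chi(G(-H))$. Call this number $N$. By (a) and Serre duality, $h^0(G)=h^0(G^\vee(H+K))=N$, and the cohomology of $G(-H)$ is concentrated in degree $2$.

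\smallskip
\emph{Step 1: modification.} Consider the triples $(p,\alpha,\beta)$, where $p\in Y$, $\alpha$ is a non-zero linear form on the fiber $G_p$, and $\beta$ is a non-zero vector of $\ker\alpha$. As $r\geq2$, they form an irreducible variety, in which every non-zero $\alpha$ and every non-zero $\beta$ appears. A triple defines linear forms
\[
s\mapsto\alpha(s(p))\ \text{ on }H^0(G),\qquad t\mapsto t(p)(\beta)\ \text{ on }H^0(G^\vee(H+K)),
\]
the second up to a scalar. In each of the two spaces, no non-zero section is annihilated by all of these forms. So for $N$ general triples $(p_j,\alpha_j,\beta_j)$ the points $p_j$ are distinct, and the resulting forms are bases of both dual spaces. Let $T=\bigoplus_j\sO_{p_j}$ and define $F$ by
\begin{equation}\label{eq:modification}
0\longrightarrow F\xrightarrow{\ \iota\ }G\xrightarrow{\ \alpha\ }T\longrightarrow0,\qquad\alpha=(\alpha_j),
\end{equation}
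with extension class $\partial\in\Ext^1(T,F)$. Then $F$ has no cohomology, $H^0(F(-H))=0$, and we have isomorphisms
\[
\partial\colon H^0(T(-H))\to H^1(F(-H)),\qquad\iota\colon H^2(F(-H))\to H^2(G(-H)).
\]
A map $F\to F(K)$ extends to the double duals. Hence (c) and Serre duality give $\Ext^2(F,F)=\Ext^2(G,G)=0$.

\smallskip
\emph{Step 2: a tangent direction.} Trivialize $K$ and $H$ at the points $p_j$. Then $\Ext^2(T,G)=\Hom(G,T)^\vee=\bigoplus_jG_{p_j}$, so the $\beta_j$ define a class $\beta\in\Ext^2(T,G)$. Since $\Ext^2(G,G)=0$, we can write $\beta=e'\circ\partial$ with $e'\in\Ext^1(F,G)$. We have
\[
\alpha\circ e'\circ\partial=\alpha\circ\beta=(\alpha_j(\beta_j))_j=0\quad\text{in }\Ext^2(T,T).
\]
Composition with $\partial$ is injective on $\Ext^1(F,T)$, because $\Ext^1(G,T)=0$. Thus $\alpha\circ e'=0$, and by \eqref{eq:modification} there is $e\in\Ext^1(F,F)$ with $e'=\iota\circ e$.

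Under the isomorphisms of Step~1, the Yoneda product
\begin{equation}\label{eq:cup}
e\colon H^1(F(-H))\longrightarrow H^2(F(-H))
\end{equation}
becomes $\beta\colon H^0(T(-H))\to H^2(G(-H))$. The Serre dual of this map is $t\mapsto(t(p_j)(\beta_j))_j$, so \eqref{eq:cup} is an isomorphism.

\smallskip
\emph{Step 3: deformation.} Write $F$ as a quotient of a sum of copies of $\sO_Y(-nH)$ with $n\gg0$. As $\Ext^2(F,F)=0$, the Quot scheme is smooth at this point, and its tangent space surjects onto $\Ext^1(F,F)$. So there is a flat family $(F_u)$ over a smooth curve with local parameter $u$, such that $F_0=F$ and the Kodaira--Spencer class at $0$ is $e$.

Near $0$, the cohomology of $F_u(-H)$ is computed by a complex of two free modules of rank $N$, placed in degrees $1$ and $2$. Its differential $M(u)$ vanishes at $0$, and $M'(0)$ is the map \eqref{eq:cup} up to sign. Hence $M(u)$ is invertible for general $u$, and $F_u(-H)$ has no cohomology. By semicontinuity, neither does $F_u$. Therefore $F_u(H)$ is an Ulrich bundle of rank $r$.
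\end{proof}

\section{The Ulrich ranks of a nodal Enriques surface}

We now construct polarizations for which Proposition~\ref{prop:obstruction} is sharp. They lie near the facet of the nef cone defined by a smooth rational curve.

\begin{lemma}\label{lem:facet}
Let $R\subseteq Y$ be a smooth rational curve. Then there are $g,a,y\in S_Y$ such that:
\begin{enumerate}[(1)]
\item $g$ is nef and big, and $R$ is the only irreducible curve orthogonal to $g$;
\item $R,a,y$ form a basis of a primitive sublattice of $S_Y$ orthogonal to $g$;
\item $a\cdot R=1$ and $y\cdot R=0$.
\end{enumerate}
Moreover, if $D\cdot R>0$, then $D+kg$ is ample for $k\gg0$.
\end{lemma}

\begin{proof}
The classes $A+\frac12(A\cdot R)R$, with $A$ a real ample class, satisfy (1) and form an open cone in $R^\perp\otimes\bR$. This cone contains a vector $g\in S_Y$ which is congruent neither to $0$ nor to $R$ modulo $2S_Y$. After dividing by an odd integer, we may assume that $g$ is primitive. Then $g$ and $R$ are independent modulo every prime: modulo $2$ by our choice, and modulo odd primes because $g\cdot R=0$ and $R^2=-2$. As $S_Y$ is unimodular, some vector of $g^\perp$ has product $1$ with $R$.

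So the product with $R$ induces a surjection from $g^\perp/\bZ R\cong\bZ^8$ onto $\bZ/2\bZ$. Choose a basis of this quotient whose first two elements map to $1$ and $0$. Lifting them and adding suitable multiples of $R$, we obtain $a$ and $y$.

Finally, $g$ is semiample by the base point free theorem, and a multiple of it defines the contraction of $R$. A divisor $D$ with $D\cdot R>0$ is relatively ample for this contraction, which gives the last claim.
\end{proof}

\begin{theorem}\label{thm:ranks}
Let $R$ be a smooth rational curve on an Enriques surface $Y$ and let $r\geq3$ be odd. Then there is a very ample divisor $H$ with $H\cdot R=1$ and $\odd(Y,H)=r$.
\end{theorem}

\begin{proof}
Let $g,a,y$ be as in Lemma~\ref{lem:facet}. Set $m=3r$ and $x=ma+2y$, so that $x\cdot R=m$ and $x\cdot g=0$. Choose an integer $c$ such that $m$ divides $1+4c$, and let
\[
H_0=a+2c(2a+R).
\]
Then $H_0\cdot R=1$, and $2H_0+R=(1+4c)(2a+R)$ is divisible by $m$. The integer $H_0\cdot x$ is even, because $H_0\equiv x\equiv a$ modulo $2S_Y$. It is also divisible by $m$, because $2H_0\cdot x=(2H_0+R)\cdot x-m$.

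Since $m$ is odd, Lemma~\ref{lem:facet}~(2) shows that $R$ and $x$ span a primitive sublattice of rank $2$. By unimodularity, there is $z\in S_Y$ with $z\cdot R=0$ and $z\cdot x=-(H_0\cdot x)/2m$. For a large integer $k$, let $H$ be a divisor of class
\[
H=H_0+2m(z+kg).
\]
By construction,
\begin{equation}\label{eq:H}
H\cdot R=1,\qquad 2H+R\in mS_Y,\qquad H\cdot x=0,\qquad H\equiv a\pmod{2S_Y}.
\end{equation}
By Lemma~\ref{lem:facet}, the class $H-3g$ is ample for $k\gg0$. Since $g$ has non-zero product with every non-zero isotropic vector, we get that $H$ is ample with $\Phi(H)\geq3$ and $H^2\geq10$. So $H$ is very ample, and Proposition~\ref{prop:obstruction} gives $\odd(Y,H)\geq r$.

For the opposite inequality, choose divisors $A$ and $A'$ of classes $\frac12(H+3a)$ and $\frac12(H+3a)+y$, which are integral by \eqref{eq:H}. We check the hypotheses of Proposition~\ref{prop:existence} for
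\[
G=\sO_Y(A)^{\oplus(r-1)}\oplus\sO_Y(A').
\]

(a) Let $B=H+K-A$ and $B'=H+K-A'$. The classes $A,A',B-R,B'-R$ have degrees $2,2,1,1$ on $R$, and each is the sum of $mkg$ and a class independent of $k$. So for $k\gg0$ they are ample and have no higher cohomology. As $\sO_R(-1)$ has no cohomology, the exact sequence
\[
0\longrightarrow\sO_Y(B-R)\longrightarrow\sO_Y(B)\longrightarrow\sO_R(-1)\longrightarrow0
\]
gives the same vanishing for $B$, and likewise for $B'$.

(b) We have $2c_1(G)-rH=x$, and $x\cdot H=0$ by \eqref{eq:H}.

(c) We have $H^0(K)=0$. The divisors $K\pm(A'-A)$ have classes $\pm y$, which are orthogonal to $g$. An effective divisor orthogonal to $g$ is a multiple of $R$, whereas $y\notin\bZ R$. Hence $\Hom(G,G(K))=0$.

Thus there is an Ulrich bundle of rank $r$ for $H$.
\end{proof}

\begin{remark}
The bundles of rank $r$ in Theorem~\ref{thm:ranks} are stable. Indeed, an Ulrich bundle which is not stable is an extension of Ulrich bundles of smaller rank \cite{Bea18}, and one of these would have odd rank.
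\end{remark}

\section{Ulrich line bundles on Fano models}

In this section $H$ is an ample Fano polarization and $f_1,\ldots,f_{10}$ are as in \eqref{eq:fano}. Degrees are taken with respect to $H$, so each $f_j$ has degree $3$. For subsets $T,U\subseteq\{1,\ldots,10\}$ with $|T|=3$ and $|U|=4$, define
\[
\ell_T=H-\sum_{j\in T}f_j,\qquad c_U=2H-\sum_{j\notin U}f_j.
\]

\begin{lemma}\label{lem:lowdegree}
The roots of degree $1$ are the $\ell_T$, and the roots of degree $2$ are the $c_U$.
\end{lemma}

\begin{proof}
Let $\delta\in S_Y$ have degree $k$, and let $a_j=\delta\cdot f_j$. Then $\sum a_j=3k$, and $\delta=kH-\sum a_jf_j$ because both sides have the same product with each $f_j$. So $\delta^2=k^2-\sum a_j^2$. For $k=1,2$ we have $k^2+2=3k$. Thus $\delta$ is a root exactly when $\sum a_j^2=\sum a_j$, that is, when all the $a_j$ are $0$ or $1$.
\end{proof}

The next lemma is where ampleness enters.

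\begin{lemma}\label{lem:packing}
Let $J\subseteq\{1,\ldots,10\}$ have $n$ elements, let $1\leq k\leq n$, and fix $b\in S_Y$ and $\epsilon\in\{\pm1\}$. Then there are at most $\frac1k\binom{n}{k-1}$ subsets $I\subseteq J$ with $k$ elements such that $b+\epsilon\sum_{j\in I}f_j$ is a splitting root.
\end{lemma}

\begin{proof}
It suffices to show that two distinct such subsets cannot share $k-1$ elements. If they did, the corresponding splitting roots would satisfy $\delta-\delta'=f_i-f_j$ for some $i\neq j$. This vector has square $-2$, so $\delta\cdot\delta'=-1$, and $f_i-f_j=s_{\delta'}(\delta)$ is splitting. Then it is effective up to sign and has degree $0$, which contradicts the ampleness of $H$.
\end{proof}

\begin{theorem}\label{thm:fano}
There are at least $660$ Ulrich line bundles for any ample Fano polarization $H$.
\end{theorem}

\begin{proof}
Consider the $840$ pairs $(i,T)$ with $|T|=3$ and $i\notin T$. For each of them, the vectors
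\[
v=2f_i-\ell_T,\qquad w=H-v
\]
are roots of degree $5$. Their products with the $f_j$ are as follows.
\[
\begin{array}{c|ccc}
 & j=i & j\in T & \text{other }j\\ \hline
v\cdot f_j & 0 & 1 & 2\\
w\cdot f_j & 3 & 2 & 1
\end{array}
\]
In particular, the $1680$ roots obtained in this way are distinct.

Suppose that $v$ or $w$ is effective and not splitting, and let $\delta$ be the root given by Lemma~\ref{lem:effective}. A non-zero vector of $S_Y$ in the closed positive cone has degree at least $3$. This holds by $\Phi(H)=3$ if it is isotropic, and by the Hodge index theorem otherwise. So $\delta$ has degree $1$ or $2$, and it is one of the roots of Lemma~\ref{lem:lowdegree}. From the table we read that, for all $T'$ and $U$:
\begin{itemize}
\item $v\cdot\ell_{T'}\geq-1$, and $v\cdot c_U\leq-2$ only if $U=T\cup\{i\}$;
\item $w\cdot c_U\geq-1$, and $w\cdot\ell_{T'}\leq-2$ only if $i\in T'\subseteq T\cup\{i\}$.
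\end{itemize}
Hence $v$ and $w$ are both non-effective, unless one of the following four cases occurs. We count the pairs in each case with Lemma~\ref{lem:packing}.
\begin{enumerate}[(1)]
\item $v$ is splitting. For each $i$ this holds for at most $\frac13\binom92=12$ sets $T$, giving at most $120$ pairs.
\item $w$ is splitting. In the same way, this gives at most $120$ pairs.
\item $c_{T\cup\{i\}}$ is splitting. At most $\frac14\binom{10}3=30$ roots $c_U$ are splitting, and each accounts for $4$ pairs. This gives at most $120$ pairs.
\item $\ell_{T'}$ is splitting for some $T'$ with $i\in T'\subseteq T\cup\{i\}$. At most $\frac13\binom{10}2=15$ roots $\ell_{T'}$ are splitting, and each accounts for $3\cdot7$ pairs. This gives at most $315$ pairs.
\end{enumerate}
At least $840-675=165$ pairs remain. By Lemma~\ref{lem:linebundles}, each of them yields two Ulrich line bundles of class $H+v$ and two of class $H+w$.
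\end{proof}

\section{Ulrich line bundles for multiples of a polarization}

\subsection{General nodal Enriques surfaces}

\begin{definition}
A class $Q\in S_Y\otimes\bQ$ with $Q^2<0$ is \emph{flat} if every real class in the positive cone which is orthogonal to $Q$ is nef.
\end{definition}

\begin{lemma}\label{lem:flat}
For an Enriques surface $Y$, the following hold:
\begin{enumerate}[(1)]
\item a root orthogonal to a flat class is not effective;
\item if $Y$ is general nodal, then every smooth rational curve is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v$ be a root orthogonal to the flat class $Q$. The span of $v$ and $Q$ is negative definite, so it is orthogonal to some $\xi$ in the positive cone, and $\xi$ is nef. Suppose that $v$ is the class of an effective divisor, and let $C$ be one of its components. Then $C\cdot\xi=0$, and $C$ is non-negative on a neighborhood of $\xi$ in $Q^\perp$. So $C$ vanishes on $Q^\perp$ and is proportional to $Q$. Then $v$ is also proportional to $Q$, which contradicts $v\cdot Q=0$.

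(2) Let $R\neq R'$ be smooth rational curves, and write $R'=R+2z$. Squaring shows that $R\cdot z=-z^2$ is even, so $R\cdot R'\equiv2\pmod4$. Hence $R\cdot R'\geq2$, and the effective class $R+R'$ lies in the closed positive cone. If $\xi$ is in the positive cone and $\xi\cdot R=0$, then $\xi\cdot R'=\xi\cdot(R+R')>0$. Therefore $\xi$ is nef.
\end{proof}

\begin{lemma}\label{lem:twowalls}
Let $H$ be ample on a general nodal Enriques surface. Then there are flat classes $Q,R$ and a class $\xi$ in the $\bQ$-span of $H,Q,R$ such that
\[
\xi^2>0,\qquad\xi\cdot H=\tfrac12H^2,\qquad\xi\cdot Q=0,\qquad(H-\xi)\cdot R=0.
\]
\end{lemma}

\begin{proof}
It is enough to find a real class $\xi$ satisfying the four conditions. Indeed, its orthogonal projection to the span of $H,Q,R$ satisfies the same linear conditions, and so it is rational. The projection does not decrease the square, as the complement of the span is negative definite.

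The affine space $\{\xi\cdot H=\frac12H^2\}$ is Euclidean for the negative of the intersection form. It meets the positive cone in an open ball $\mathbb B$ with center $H/2$. If $P^2=-2$ and $P\cdot H>0$, then the hyperplane $\Pi_P=\{\xi\cdot P=0\}$ meets $\mathbb B$, and its distance from the center is
\[
\frac{P\cdot H}{2\sqrt{2+(P\cdot H)^2/H^2}}.
\]
This is an increasing function of $P\cdot H$.

Let $R$ be a smooth rational curve of minimal degree. It is flat by Lemma~\ref{lem:flat}~(2). Set
\[
P=\frac{2\,R\cdot H}{H^2}H-R.
\]
Then $P^2=-2$ and $P\cdot H=R\cdot H$, and on $\mathbb B$ we have $\xi\cdot P=(H-\xi)\cdot R$. If $P$ is flat, we take $Q=P$ and any $\xi\in\Pi_P\cap\mathbb B$.

Otherwise, some smooth rational curve $R'$ is negative at a point of $\Pi_P\cap\mathbb B$. In particular $\Pi_{R'}\neq\Pi_P$. Let $\xi_0\in\mathbb B$ be the point of $\Pi_P$ closest to the center. By the minimality of $R\cdot H$, its distance from the center is at most that of $\Pi_{R'}$. If $\xi_0\cdot R'\leq0$, then $\xi_0$ would be the closest point of $\Pi_{R'}$ as well, forcing $\Pi_{R'}=\Pi_P$. So $\xi_0\cdot R'>0$. By convexity, $R'$ vanishes at some $\xi\in\Pi_P\cap\mathbb B$, and we take $Q=R'$.
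\end{proof}

\begin{theorem}\label{thm:multiples}
Let $H$ be an ample divisor on a general nodal Enriques surface. Then there is an Ulrich line bundle for $kH$ for every sufficiently large and divisible $k$.
\end{theorem}

\begin{proof}
Let $Q,R,\xi$ be as in Lemma~\ref{lem:twowalls}, and let $\Lambda\subseteq S_Y$ be the orthogonal complement of $H,Q,R$. It is negative definite of rank at least $7$. Since $S_Y$ is unimodular, the discriminant group of $\Lambda$ is generated by three elements. So for every prime $p$ the lattice $\Lambda\otimes\bZ_p$ has an even unimodular summand of rank at least $4$. Such a summand contains a hyperbolic plane, hence it represents all of $2\bZ_p$.

By Tartakowsky's theorem (see \cite{HKK78}), a definite lattice of rank at least $5$ represents all but finitely many of the integers which it represents everywhere locally. Thus, if $k\xi\in S_Y$ and $k$ is large, there is $y\in\Lambda$ with $y^2=-2-k^2\xi^2$. Since $(H-\xi)^2=\xi^2$, the vectors
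\[
v=k\xi+y,\qquad w=k(H-\xi)-y
\]
are roots with sum $kH$. We have $v\cdot Q=w\cdot R=0$, so neither is effective by Lemma~\ref{lem:flat}~(1). We conclude by Lemma~\ref{lem:linebundles}.
\end{proof}

\subsection{Configurations of rank nine}

\begin{proposition}\label{prop:nine}
Suppose that $Y$ contains smooth rational curves $R_1,\ldots,R_9$ whose intersection matrix is negative definite. Then the ample cone has a non-empty open subcone in which no very ample divisor has an Ulrich line bundle.
\end{proposition}

\begin{proof}
Let $g$ be the projection of an ample class to the orthogonal complement of the $R_i$, rescaled so that $g^2=1$. The projection adds a non-negative combination of the $R_i$, so $g$ is nef.

If the statement fails, there are very ample divisors $H_n$ with Ulrich line bundles such that $H_n/\sqrt{H_n^2}$ converges to $g$. Let $x_n$ be the vectors given by Lemma~\ref{lem:numerics}, and let $y_n=x_n/\sqrt{H_n^2+8}$. Then
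\[
y_n^2=-1,\qquad y_n\cdot H_n=0,\qquad|y_n\cdot R_i|\leq\frac{3\,H_n\cdot R_i}{\sqrt{H_n^2}}\longrightarrow0.
\]
The hyperplanes $H_n^\perp$ converge to the negative definite hyperplane $g^\perp$, so the $y_n$ are bounded. A limit point has square $-1$ and is orthogonal to $g,R_1,\ldots,R_9$. This is impossible, because these classes span $S_Y\otimes\bR$.
\end{proof}

\subsection{An example and some questions}\label{sec:questions}
Ulrich line bundles already fail to exist in small degree, and on the least special nodal surfaces.

\begin{example}[A model of degree $24$ without Ulrich line bundles]
Let $Y$ be general nodal. Like every nodal Enriques surface, $Y$ has a half-fiber $F$ and a smooth rational curve $R$ with $F\cdot R=1$ \cite{Cos85}. Let
\[
H=7F+3R=4F+3(F+R).
\]
Then $H^2=24$ and $H\cdot R=1$. Every other smooth rational curve has odd, hence positive, product with $F$, so $H$ is ample. The classes $F$ and $F+R$ are isotropic and not proportional, so the second expression shows that $\Phi(H)\geq3$. Thus $H$ embeds $Y$ in $\bP^{12}$. Since $2H+R=7(2F+R)$, Proposition~\ref{prop:obstruction} gives $\odd(Y,H)\geq3$. By Corollary~\ref{cor:converse}, every unnodal deformation of $(Y,H)$ has an Ulrich line bundle.
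\end{example}

Theorems~\ref{thm:A} and~\ref{thm:B} realize every semigroup containing $2$ and an odd number as a set of Ulrich ranks. The only other candidate is the set of positive even integers.

\begin{question}
Is $\odd(Y,H)$ finite for every Enriques surface $Y$ and every very ample $H$?
\end{question}

The second class of models studied in \cite{MRS25} is given by the Mukai polarizations, for which $H^2=18$ and $\Phi(H)=4$.

\begin{question}
Does every ample Mukai polarization have an Ulrich line bundle?
\end{question}

\begin{question}
Which Enriques surfaces satisfy the conclusion of Theorem~\ref{thm:multiples}? Do they all have $\nd(Y)=10$?
\end{question}

\end{document}
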